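\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Critical Riesz estimates and processes with jumps]{Critical Riesz estimates on the discrete cube in Banach spaces and processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanisvili and Volberg asked for which exponents $a,p$ and which Banach spaces $X$ the operator $\nabla(-\Delta)^{-a}$ on the discrete cube is bounded in $L^p(X)$ independently of the dimension. We settle the critical case for UMD spaces that have Pisier's property $(\alpha)$ or cotype~2, and so for all UMD lattices. With $a=1/r$ and $1<r\le 2$, the estimate holds if and only if $p\ge r$ and $X$ satisfies a linear inequality that we call sparse type~$r$. For $r=2$ this is Rademacher type~2. For $r<2$ it is strictly stronger than type~$r$.

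The proof runs the heat extension of a function along a jump process and replaces the jumps by independent copies. It also yields the scalar inequality of Lust-Piquard and its recent endpoint version for $p<2$. For the remaining UMD spaces we obtain sufficiency only up to a factor $\sqrt{\log n}$.
\end{abstract}

\section{Introduction}

Dimension-free estimates for Riesz transforms on the cube $\{-1,1\}^n$ begin with \textsc{Lust-Piquard} \cite{LP}, who proved $\|\nabla f\|_p\le C_p\|(-\Delta)^{1/2}f\|_p$ for scalar functions and $2\le p<\infty$. An example of \textsc{Lamberton}, see \cite{BL}, shows that for $p<2$ the exponent $1/2$ must be raised to at least $1/p$. That $1/p$ suffices was shown only recently, by \textsc{Xu--Zhang} \cite{XZ} and \textsc{Jiao--Luo--Zanin--Zhou} \cite{JLZZ}. Applications to metric geometry and to polynomial inequalities are found in \textsc{Naor} \cite{Na} and \textsc{Eskenazis--Ivanisvili} \cite{EI}.

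In Gauss space, the rotation argument of \textsc{Pisier} \cite{Pi} gives the corresponding estimate for functions with values in any UMD space. On the cube the vector-valued theory is much less complete. \textsc{Ivanisvili--Volberg} \cite[Section 3]{IV} ask for which triples $(a,p,X)$ one has
\begin{equation}\label{R}
\Big\|\sum_{i=1}^n\delta_i D_i(-\Delta)^{-a}f\Big\|_p\le C\|f\|_p
\qquad\text{for all } f:\{-1,1\}^n\to X,
\end{equation}
with $C$ independent of $n$. Here the $D_i$ are the discrete derivatives and the $\delta_i$ are independent random signs.

\medskip

The following special case can be stated without further notation.

\begin{theorem*}
Let $1<p,q<\infty$, $1<r\le 2$ and $X=L^q(0,1)$. Then \eqref{R} holds with $a=1/r$ if and only if $r\le\min(p,q)$. If $X\neq\{0\}$ is any Banach lattice, then \eqref{R} holds with $a=1/2$ if and only if $p\ge2$ and $X$ is a UMD space of type $2$.
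\end{theorem*}

We recall what was known. \textsc{Hyt\"onen--Naor} \cite{HN} treated $a=1$ by martingale methods, under a hypothesis of UMD type. The semigroup formula of \textsc{Ivanisvili--van Handel--Volberg} \cite{IVV} is used in \cite[Section 4]{IV} to prove a dual estimate. By $K$-convexity, that estimate gives \eqref{R} whenever $X$ has type $r>1$ and $a>1/\min(p,r)$. It bounds each time scale separately, and the sum over scales diverges at the critical exponent. At $a=1/2$, the noncommutative method of \cite{LP}, in the form given by \textsc{Junge--Mei--Parcet} \cite{JMP}, covers noncommutative $L^p$ spaces with the same exponent $p\ge2$ as in \eqref{R}. A Bellman function proof of the scalar inequality is due to \textsc{Domelevo--Ivanisvili--Petermichl--Volberg} \cite{DIPV}.

\medskip

Our starting point is the work of \textsc{Arcozzi--Domelevo--Petermichl} \cite{ADP} on second order Riesz transforms. Following \textsc{Gundy--Varopoulos} \cite{GV}, they evaluate the heat extension of $f$ along a compound Poisson process. They multiply the jumps of the resulting martingale by bounded coefficients and condition on the final position. We use the same martingale and the same conditioning, with a different transform: the jumps are replaced by independent copies. This treats all time scales at once. It also retains the fact that a given coordinate jumps with probability about $t$ in time $t$. What is left to prove is a linear inequality for sums with rarely nonzero coefficients, and test functions built from Hamming codes show that this inequality is necessary.

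\medskip

The result is not a full answer for every Banach space. Our necessary conditions hold without any hypothesis, but sufficiency uses one half of property $(\alpha)$. This half is not necessary, since the Schatten classes $S^p$, $p>2$, lack it and are covered by \cite{JMP}. We do not know whether \eqref{R} holds with $a=1/2$ in every UMD space of type~2; Theorem~\ref{T4} is what we can prove in that generality. For $a>1/2$ we assume the UMD property and do not characterize the spaces outside that class.

\subsection{Differential operators and Riesz transforms}\mbox{}

\paragraph{Derivatives and heat extension}
The cube $\Omega_n=\{-1,1\}^n$ carries the uniform probability, and $\sigma_i$ changes the sign of the $i$th coordinate. Set
\[
D_if=\tfrac12(f-f\circ\sigma_i),\qquad \Delta=-\sum_{i=1}^nD_i,\qquad P_t=e^{t\Delta}=\prod_{i=1}^ne^{-tD_i}.
\]
The $D_i$ are commuting projections. The operator $e^{-tD_i}$ averages over a flip of the $i$th coordinate made with probability $(1-e^{-t})/2$, and $D_ie^{-tD_i}=e^{-t}D_i$.

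\paragraph{Riesz transforms}
For $a>0$ let $(-\Delta)^{-a}$ be zero on constants, and put
\[
\nabla f(x,\delta)=\sum_{i=1}^n\delta_iD_if(x),\qquad R^af=\nabla(-\Delta)^{-a}f .
\]
Thus \eqref{R} reads $\|R^af\|_p\le C\|f\|_p$. The norm $\|\cdot\|_p$ is always the $L^p$ norm with respect to all the variables present. The letters $\ep,\delta$ denote independent random signs and $\gamma$ denotes independent standard Gaussian variables. Constants implied by $\lesssim$ depend only on $X$ and the exponents.

\paragraph{The target space}
Banach spaces are real and nonzero. We refer to \cite{HNVW} for UMD, type and cotype, and to \cite{LTz} for lattices. We use Kahane's inequalities and the contraction principle freely. We also use that UMD passes to duals and implies finite cotype, and that Gaussian and Rademacher sums have comparable norms in spaces of finite cotype.

Let $1<r\le2$. We say that $X$ has \emph{sparse type $r$} if there is a constant $B$ such that
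\begin{equation}\label{S}
\Big\|\sum_j\ep_j\rho_j^{1/r}v_j\Big\|_r\le B\,\Big\|\sum_j\ep_j\eta_jv_j\Big\|_r
\end{equation}
for all finite families $v_j\in X$ and $\rho_j\in(0,1]$. Here the $\eta_j\in\{0,1\}$ are independent of each other and of the signs, with $\Prob(\eta_j=1)=\rho_j$. The $\rho_j$ need not be equal.

We say that $X$ satisfies (H) if, for all finite families $v_{k,i}\in X$,
\begin{equation}\tag{H}
\Big\|\sum_{k,i}\ep_k\delta_iv_{k,i}\Big\|_2\lesssim\Big\|\sum_{k,i}\ep_{k,i}v_{k,i}\Big\|_2 .
\end{equation}
By Kahane's inequalities the exponent $2$ may be replaced by any $p$. Pisier's property $(\alpha)$ says that the two sides are comparable. It holds in every Banach lattice of finite cotype \cite[Section 7.5]{HNVW}.

Spaces of cotype~2 also satisfy (H). Indeed, let $Z^{(1)},Z^{(2)},\dots$ be independent copies of the sum $Z$ on the left. Cotype~2 gives $\|Z\|_2\lesssim\|N^{-1/2}\sum_{l\le N}Z^{(l)}\|_2$. By the central limit theorem, the last norm tends to $\|\sum\gamma_{k,i}v_{k,i}\|_2$.

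\subsection{Main results}

Throughout, $1<p<\infty$, $1<r\le2$ and $a=1/r$. These are the relevant values of $a$: for $a\ge1$ the results of \cite{IV} apply to every UMD space, and for $a<1/2$ the estimate fails already for scalars and $f(x)=x_1\cdots x_n$.

\begin{theorem}\label{T1}
If \eqref{R} holds in a Banach space $X$, then $p\ge r$ and $X$ has sparse type~$r$. Conversely, if $X$ is a UMD space satisfying \textup{(H)}, these two conditions imply \eqref{R}.
\end{theorem}

In particular, for such spaces the validity of \eqref{R} does not depend on $p\in[r,\infty)$. For the Riesz transforms proper, the UMD property is forced as well.

\begin{theorem}\label{T2}
Let $a=1/2$. If \eqref{R} holds in a Banach space $X$, then $p\ge2$ and $X$ is a UMD space of type~$2$. The converse holds if $X$ has property $(\alpha)$ or is a Banach lattice.
\end{theorem}

Below $r=2$, Rademacher type no longer decides the question.

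\begin{theorem}\label{T3}
Sparse type $r$ implies type $r$. Every $r$-convex UMD lattice has sparse type $r$, and so satisfies \eqref{R} for $p\ge r$. If $r<2$ and $r<s<\infty$, then \eqref{R} fails for every $p$ in the Lorentz space $L^{r,s}(0,\infty)$.
\end{theorem}

That Lorentz space is a UMD lattice of type $r$, see \textsc{Creekmore} \cite{Cr}. The sample theorem follows from Theorems \ref{T1}--\ref{T3}, since $L^q(0,1)$ is $r$-convex for $r\le q$ and does not have type $r$ for $r>q$.

\begin{theorem}\label{T4}
If $X$ is any UMD space of sparse type $r$ and $p\ge r$, then $\|R^af\|_p\lesssim\sqrt{\log(2n)}\,\|f\|_p$ for all $f:\Omega_n\to X$.
\end{theorem}

\subsection{Weak formulation}

Set $Q_t=P_t-P_{2t}$. For $g:\Omega_n\times\Omega_n\to X^*$ we let $Q_t$ act in the variable $x$, and we write $(F,g)=\E_{x,\delta}\langle F,g\rangle$.

\begin{lemma}\label{L1}
Let $c_a^{-1}=\Gamma(a)(3^{-a}-4^{-a})$. Then
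\[
(R^af,g)=c_a\int_0^\infty\big(t^a\nabla P_{2t}f,\,Q_tg\big)\,\frac{dt}t ,
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The operator $Q_t$ is self-adjoint and commutes with every $D_i$. It therefore suffices to take for $f$ a Walsh function of degree $\lambda\ge1$ times a vector. The claim is then
$\int_0^\infty t^{a-1}(e^{-3t\lambda}-e^{-4t\lambda})\,dt=c_a^{-1}\lambda^{-a}$.
\end{proof}

\section{Jump processes and martingale transforms}\label{S2}

\paragraph{A jump process on the cube}
Let $\mathcal N^1,\dots,\mathcal N^n$ be independent Poisson processes of rate $1/2$, and let $\cX_0$ be uniform on $\Omega_n$ and independent of them. Define $\cX_u^i=\cX_0^i(-1)^{\mathcal N^i_u}$. This is a stationary and reversible Markov process with semigroup $P_t$. Fix $T>0$. For every function $h$ on $\Omega_n$, reversibility gives
\begin{equation}\label{rev}
\E\big(h(\cX_u)\mid\cX_T\big)=P_{T-u}h(\cX_T),\qquad 0\le u\le T .
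\end{equation}
As in \cite{ADP}, we attach to $f$ the martingale $M^f_u=P_{T-u}f(\cX_u)$. It satisfies $\|M^f_u\|_p\le\|f\|_p$.

\paragraph{Dyadic times}
Fix an integer $K\ge1$ and set $t_k=2^{-k}T$ and $u_k=T-t_k$ for $0\le k\le K$. The interval $(u_k,u_{k+1}]$ has length $t_k/2$. For $0\le k<K$ let $\chi_{k,i}\in\{0,1\}$ be the parity of the number of jumps of $\mathcal N^i$ in this interval. These variables are independent, with mean $\theta_k=(1-e^{-t_k/2})/2$. We also set
\[
\rho(t)=\frac{1-e^{-t}}2,\qquad\text{so that}\qquad \rho(t_k)=2\theta_k(1-\theta_k).
\]
Since $2\rho(t)=2e^{-t/2}\sinh(t/2)\ge te^{-t/2}$ and $a\le1$, we have
\begin{equation}\label{tr}
t^a\le2\,\rho(t)^a\,e^{t/2},\qquad t>0 .
\end{equation}

\subsection{Martingale transforms and decoupling}

We need two standard facts. Let $X$ be a UMD space, let $(\mathcal F_j)$ be a finite filtration and let $V_j\in L^p(X)$.

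The first is the decoupling inequality of \textsc{McConnell} and \textsc{Hitczenko} \cite[Section 4.4]{HNVW}. Suppose that $V_j$ is $\mathcal F_{j-1}$-measurable, and that $\chi_j$ is bounded, $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$. If $(\chi'_j)$ is a copy of $(\chi_j)$ independent of the filtration, then
\begin{equation}\label{dec}
\Big\|\sum_j(\chi_j'-\E\chi_j)V_j\Big\|_p\lesssim\Big\|\sum_j(\chi_j-\E\chi_j)V_j\Big\|_p .
\end{equation}
The second is \textsc{Bourgain}'s form of Stein's inequality \cite[Section 4.2]{HNVW}. For arbitrary $V_j$ and any nondecreasing sequence of $\sigma$-algebras $\mathcal G_j$,
\begin{equation}\label{stein}
\Big\|\sum_j\ep_j\,\E(V_j\mid\mathcal G_j)\Big\|_p\lesssim\Big\|\sum_j\ep_jV_j\Big\|_p .
\end{equation}

\paragraph{Changing the signs of the increments}
The following lemma is a classical consequence of Rota's dilation.

\begin{lemma}\label{L2}
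If $Y$ is a UMD space and $1<q<\infty$, then for all $g:\Omega_n\to Y$,
\[
\Big\|\sum_{k<K}\ep_kQ_{t_k}g\Big\|_q\lesssim\|g\|_q ,
\]
uniformly in $n$, $T$ and $K$.
\end{lemma}

\begin{proof}
By \eqref{rev},
\[
\E(M^g_{u_{k+1}}-M^g_{u_k}\mid\cX_T)=(P_{2t_{k+1}}-P_{2t_k})g(\cX_T)=Q_{t_k}g(\cX_T).
\]
For each choice of signs, the sum in the lemma is thus a conditional expectation of a martingale transform of $M^g$.
\end{proof}

\paragraph{Replacing the jumps}
The next lemma is the main estimate. It holds in every UMD space and for every $1<p<\infty$.

\begin{lemma}\label{L3}
Let $X$ be a UMD space, and let $\eta_{k,i}\in\{0,1\}$ be independent with mean $\rho(t_k)$. Then for all $f:\Omega_n\to X$,
\[
\Big\|\sum_{k<K}\sum_{i=1}^n\ep_{k,i}\,\eta_{k,i}\,e^{t_k/2}D_iP_{2t_k}f\Big\|_p\lesssim\|f\|_p ,
\]
uniformly in $n$, $T$ and $K$.
\end{lemma}

\begin{proof}
The variable $F=M^f_{u_K}=P_{t_K}f(\cX_{u_K})$ is a function of $\cX_0$ and of the $\chi_{k,i}$. Order the pairs $j=(k,i)$ lexicographically, and let $\mathcal F_j$ be generated by $\cX_0$ and the $\chi_l$ with $l\le j$. The initial $\sigma$-algebra is $\sigma(\cX_0)$. As $\chi_j$ takes only two values,
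\[
F-\E(F\mid\cX_0)=\sum_j(\chi_j-\E\chi_j)V_j,\qquad
V_j=\E\big(F|_{\chi_j=1}-F|_{\chi_j=0}\ \big|\ \mathcal F_{j-1}\big).
\]
The left side has norm at most $2\|f\|_p$. Apply \eqref{dec} with two independent copies $\chi'$ and $\chi''$, and subtract. The family $(\chi'_j-\chi''_j)$ has the law of $(\ep_j\eta_j)$ and is independent of the process. Hence
\begin{equation}\label{step1}
\Big\|\sum_j\ep_j\eta_jV_j\Big\|_p\lesssim\|f\|_p .
\end{equation}

Let $\mathcal G_k$ be generated by $\cX_0$ and the $\chi_{l,m}$ with $l<k$. For $j=(k,i)$ we have $\mathcal G_k\subset\mathcal F_{j-1}$. Moreover, $F|_{\chi_j=1}-F|_{\chi_j=0}$ is the value of $-2D_iP_{t_K}f$ at the point obtained from $\cX_{u_k}$ by making all the later flips except the one indexed by $j$. Averaging over these flips applies the operator $P_{t_k-t_K}e^{(t_k/2)D_i}$. Therefore
\[
\E(V_{k,i}\mid\mathcal G_k)=-2e^{t_k/2}\,D_iP_{t_k}f(\cX_{u_k}).
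\]
By \eqref{stein}, applied with $\eta$ fixed, we may substitute these conditional expectations for the $V_j$ in \eqref{step1}.

Finally, condition on $(\cX_T,\ep,\eta)$. This does not increase the norm. By \eqref{rev} it turns $D_iP_{t_k}f(\cX_{u_k})$ into $D_iP_{2t_k}f(\cX_T)$, and $\cX_T$ is uniform on $\Omega_n$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T1}}\mbox{}

\paragraph{Sufficiency}
Let $X$ be a UMD space of sparse type $r$ and let $p\ge r$. By Kahane's inequality on the left and H\"older's on the right, \eqref{S} also holds with $L^p$ norms. Use \eqref{tr} with the contraction principle, then \eqref{S} at each point $x$, then Lemma~\ref{L3}. We obtain
\begin{equation}\label{dense}
\begin{aligned}
\Big\|\sum_{k,i}\ep_{k,i}\,t_k^aD_iP_{2t_k}f\Big\|_p
&\le2\,\Big\|\sum_{k,i}\ep_{k,i}\,\rho(t_k)^{a}e^{t_k/2}D_iP_{2t_k}f\Big\|_p\\
&\lesssim\Big\|\sum_{k,i}\ep_{k,i}\,\eta_{k,i}\,e^{t_k/2}D_iP_{2t_k}f\Big\|_p\lesssim\|f\|_p .
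\end{aligned}
\end{equation}
Now apply (H) at each $x$. This is the only place where it is used, and it gives
\begin{equation}\label{common}
\Big\|\sum_{k<K}\ep_k\,t_k^a\nabla P_{2t_k}f\Big\|_p\lesssim\|f\|_p .
\end{equation}
Let $g:\Omega_n\times\Omega_n\to X^*$. By \eqref{common} and by Lemma~\ref{L2} in $X^*$, applied for each fixed $\delta$,
\begin{equation}\label{bil}
\begin{aligned}
\Big|\sum_{k<K}\big(t_k^a\nabla P_{2t_k}f,Q_{t_k}g\big)\Big|
&=\Big|\E_\ep\Big(\sum_k\ep_kt_k^a\nabla P_{2t_k}f,\ \sum_k\ep_kQ_{t_k}g\Big)\Big|\\
&\lesssim\|f\|_p\|g\|_{p'} .
\end{aligned}
\end{equation}
The bound is uniform in $T$ and $K$. It therefore holds for the absolutely convergent sum over all $t=2^k\tau$, $k\in\mathbb Z$, for each $\tau\in[1,2)$. Integrating against $d\tau/\tau$ and using Lemma~\ref{L1}, we get $|(R^af,g)|\lesssim\|f\|_p\|g\|_{p'}$. This proves \eqref{R}.

\paragraph{Necessity}
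We replace the point mass of Lamberton's example by the indicator of a Hamming code, which is an eigenfunction up to a constant.

Let $N=2^m\ge2$, and index the coordinates of $\Omega_{N-1}$ by the nonzero $u\in\mathbb F_2^m$. Put $c(x)=\sum_{u:\,x_u=-1}u$. Then $c$ is uniform on $\mathbb F_2^m$, and flipping the coordinate $u$ adds $u$ to $c$. For $e=\mathbf 1_{\{c=0\}}$ we find
\[
D_ue=\tfrac12\big(\mathbf 1_{\{c=0\}}-\mathbf 1_{\{c=u\}}\big),\qquad
-\Delta e=\tfrac N2\big(e-\tfrac1N\big).
\]
The variable $\omega=\nabla e$ is symmetric, and $|\omega|=1/2$ whenever $c\ne0$. Hence $\E|\omega|\ge1/4$.

Given $v_j$ and $\rho_j$, let $N_j$ be the power of two with $1/\rho_j<N_j\le2/\rho_j$. Take the corresponding functions $e_j$ on disjoint sets of coordinates, and let $f=\sum_j(e_j-1/N_j)v_j$. Then
\[
R^af=\sum_j(2/N_j)^a\,\omega_jv_j ,
\]
with independent symmetric $\omega_j$. Since $2/N_j\ge\rho_j$, Jensen's inequality and the contraction principle give $\|R^af\|_p\ge\frac14\|\sum\ep_j\rho_j^av_j\|_p$.

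On the other hand, symmetrization gives $\|f\|_p\le2\|\sum\ep_je_jv_j\|_p$. As $\E e_j\le\rho_j$, we may couple the variables so that $e_j\le\eta_j$. So \eqref{R} implies
\begin{equation}\label{Sp}
\Big\|\sum_j\ep_j\rho_j^{1/r}v_j\Big\|_p\le8C\,\Big\|\sum_j\ep_j\eta_jv_j\Big\|_p .
\end{equation}

With a single term, \eqref{Sp} says $\rho^{1/r}\le8C\rho^{1/p}$ for all $\rho\in(0,1]$. Thus $p\ge r$.

Next, \eqref{Sp} implies that $X$ has type $r$. Given nonzero vectors with $\sum\|w_j\|^r=1$, take $\rho_j=\|w_j\|^r$ and $v_j=w_j/\|w_j\|$. Then
\[
\Big\|\sum_j\ep_jw_j\Big\|_p\le8C\,\Big\|\sum_j\eta_j\Big\|_p\lesssim1 ,
\]
because $\E\exp(\sum\eta_j)\le\exp(e-1)$.

It remains to lower the exponent in \eqref{Sp} from $p$ to $r$. We use two inequalities for independent symmetric vectors $Y_j$, due to L\'evy and to Hoffmann-J\o rgensen \cite[Chapters 2 and 6]{LT}:
\[
\E\max_j\|Y_j\|^r\le2\,\Big\|\sum_jY_j\Big\|_r^r,\qquad
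\Big\|\sum_jY_j\Big\|_p\lesssim\Big\|\sum_jY_j\Big\|_1+\Big\|\max_j\|Y_j\|\Big\|_p .
\]
Take $Y_j=\ep_j\eta_jv_j$, normalized by $\|\sum Y_j\|_r=1$, and let $J=\{j:\|v_j\|^r>4\}$.

By the first inequality, the probability that $\eta_j=1$ for some $j\in J$ is at most $1/2$. So for $j\in J$, the event that $j$ is the only index in $J$ with $\eta_j=1$ has probability at least $\rho_j/2$. These events are disjoint, whence $\sum_{j\in J}\rho_j\|v_j\|^r\le4$. Type $r$ now gives $\|\sum_{j\in J}\ep_j\rho_j^{1/r}v_j\|_r\lesssim1$.

For $j\notin J$ we have $\|Y_j\|\le4$, so the second inequality gives $\|\sum_{j\notin J}Y_j\|_p\lesssim1$. By \eqref{Sp}, $\|\sum_{j\notin J}\ep_j\rho_j^{1/r}v_j\|_r\lesssim1$. Adding the two parts proves \eqref{S}.\hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}\mbox{}

\paragraph{Sufficiency}
UMD lattices have property $(\alpha)$, so by Theorem~\ref{T1} we only have to show that type~2 implies sparse type~2. Let $Z^{(l)}$ be independent copies of $Z=\sum\ep_j\eta_jv_j$. The central limit theorem and type~2 give
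\[
\Big\|\sum_j\ep_j\rho_j^{1/2}v_j\Big\|_2\lesssim\Big\|\sum_j\gamma_j\rho_j^{1/2}v_j\Big\|_2
=\lim_{N\to\infty}\Big\|N^{-1/2}\sum_{l\le N}Z^{(l)}\Big\|_2\lesssim\|Z\|_2 .
\]

\paragraph{Necessity}
The proof of Theorem~\ref{T1} shows that $p\ge2$ and that $X$ has type~2. We deduce the UMD property from the inequality $\|\nabla f\|_p\le C\|(-\Delta)^{1/2}f\|_p$, which is \eqref{R} for $a=1/2$.

Put $h=n^{-1/4}$, $\lambda=n^{1/4}$, $S=\sum x_j$ and $S'=\sum\delta_jx_j$. Note that $S'$ is independent of $x$. For a fixed integer $m\ne0$, the scalar function $\psi_m=e^{\mathrm imhS}$ satisfies
\[
D_j\psi_m=\big(\sin^2mh+\tfrac{\mathrm i}2x_j\sin2mh\big)\psi_m .
\]
Let $A=-\Delta/\lambda^2$. By Khintchine's inequality, as $n\to\infty$ we have in $L^p$
\[
\lambda^{-1}\nabla\psi_m-\mathrm im\,\psi_m\,S'/\sqrt n\to0,\qquad (A-m^2)\psi_m\to0 .
\]
The semigroup $e^{-sA^{1/2}}$ is contractive on $L^p$, so $(A^{1/2}+|m|)^{-1}$ has norm at most $1$. It follows that $(A^{1/2}-|m|)\psi_m\to0$ in $L^p$. Also $\E\psi_m=\cos^nmh\to0$, so $hS$ becomes uniformly distributed modulo $2\pi$.

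Now let $\varphi(\theta)=\sum_{m=1}^M(v_m\cos m\theta+w_m\sin m\theta)$ with coefficients in $X$, and let $\Lambda\varphi$ be obtained by multiplying the $m$th term by $m$. Apply the inequality to $f=\varphi(hS)$, divide by $\lambda$ and let $n\to\infty$. Since $\|S'/\sqrt n\|_p\ge1$, we obtain
\[
\|\varphi'\|_{L^p(\mathbb T;X)}\le C\,\|\Lambda\varphi\|_{L^p(\mathbb T;X)} .
\]
Every trigonometric polynomial of mean zero has the form $\Lambda\varphi$, and its conjugate function is $-\varphi'$. So the Hilbert transform is bounded on $L^p(\mathbb T;X)$. By \textsc{Bourgain}'s theorem \cite{Bo}, $X$ is a UMD space.\hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}

That sparse type $r$ implies type $r$ is the argument following \eqref{Sp}, with $p=r$.

For real numbers $v_j$, Minkowski's inequality in $\ell^{2/r}$ gives
\[
\Big(\sum_j\rho_j^{2/r}|v_j|^2\Big)^{r/2}
=\big\|(\E\,\eta_j|v_j|^r)_j\big\|_{\ell^{2/r}}
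\le\E\Big(\sum_j\eta_j|v_j|^2\Big)^{r/2}.
\]
The expectation is a finite sum. After taking $r$th roots, the inequality therefore holds in any Banach lattice, by Krivine's calculus. If the lattice is $r$-convex, we get
\[
\Big\|\Big(\sum_j\rho_j^{2/r}|v_j|^2\Big)^{1/2}\Big\|^r\lesssim\E\,\Big\|\Big(\sum_j\eta_j|v_j|^2\Big)^{1/2}\Big\|^r .
\]
In a lattice of finite cotype, $\|(\sum|w_j|^2)^{1/2}\|$ is comparable to $\|\sum\ep_jw_j\|_r$ \cite[Section 1.d]{LTz}. This proves \eqref{S}, and Theorem~\ref{T1} gives \eqref{R}.

\paragraph{The Lorentz spaces}
Fix integers $K$ and $N$. For $1\le k\le K$, split $[k,k+1)$ into $N$ equal intervals $I_{k,l}$, and take
\[
v_{k,l}=2^{k/r}\mathbf 1_{I_{k,l}},\qquad\rho_{k,l}=2^{-k}.
\]
The left side of \eqref{S} is the norm of the indicator of a set of measure $K$, which is comparable to $K^{1/r}$.

The function on the right side has modulus $2^{k/r}$ on a set of measure $N^{-1}\sum_l\eta_{k,l}$, for each $k$. As $N\to\infty$ these measures tend to $2^{-k}$. By bounded convergence, the right side tends to $B$ times the norm of a function whose decreasing rearrangement is supported in $(0,1)$ and is at most a constant times $\min(u^{-1/r},2^{K/r})$. That norm is $O(K^{1/s})$.

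Since $s>r$ and $K$ is arbitrary, \eqref{S} fails. By Theorem~\ref{T1}, so does \eqref{R}.\hfill$\Box$

\subsection{Proof of Theorem \ref{T4}}

We split the integral of Lemma~\ref{L1} at $t=1/n$ and $t=1$. The last two inequalities of \eqref{dense} did not use (H). With $K=1$ and $T=t$ they give
\[
\|t^a\nabla P_{2t}f\|_p\lesssim t^a\rho(t)^{-a}e^{-t/2}\|f\|_p .
\]
This decays exponentially, so the range $t\ge1$ contributes $\lesssim\|f\|_p\|g\|_{p'}$. The range $t\le1/n$ contributes no more, by \eqref{tr} and the bound $\|Q_tg\|_{p'}\le t\|\Delta g\|_{p'}\le tn\|g\|_{p'}$.

For each $\tau\in[1,2)$, the middle range contains $K\le1+\log_2n$ points of the form $2^k\tau$. With $K$ values of $k$, the inequality (H) holds in any space of finite cotype with constant $\lesssim\sqrt K$. To see this, fix the signs $\ep_k$ and put $\gamma_i=K^{-1/2}\sum_k\ep_k\gamma_{k,i}$. The conditional expectation of $\gamma_{k,i}$ given $(\gamma_1,\dots,\gamma_n)$ is $K^{-1/2}\ep_k\gamma_i$. Hence
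\[
\Big\|\sum_{k,i}\ep_k\gamma_iv_{k,i}\Big\|_p\le\sqrt K\,\Big\|\sum_{k,i}\gamma_{k,i}v_{k,i}\Big\|_p .
\]
Thus \eqref{common} and \eqref{bil} hold with an extra factor $\sqrt K$. Integrating in $\tau$ completes the proof.\hfill$\Box$

\end{document}
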